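\documentclass[runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}
\title{A Short Proof of the Hardness of Fully Justified Representation with Additive Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of FJR Hardness}
\institute{}
\maketitle

\begin{abstract}
We revisit the theorem of Baharav, de Raaij, and Totschnig that finding a committee with fully justified representation (FJR) is \textbf{NP}-hard for additive utilities in $\{0,1,\dots,5\}$. Their proof passes through a covering problem and relies on the hardness of finding a $3$-regular subgraph of a bipartite graph. First, we prove the theorem by a single reduction from \textsc{3-Sat}, with one voter for each variable and each connective of the formula and no auxiliary lemma. Every voter in our instances values only four alternatives. Second, we show that the same idea gives their companion theorem for participatory budgeting with cost utilities.

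\keywords{Multi-Winner Voting \and Justified Representation \and Computational Complexity}
\end{abstract}

\section{Introduction}

When a community elects a committee or funds a set of projects, a group of like-minded voters can reasonably expect influence in proportion to its size. The \emph{justified representation} axioms, which originate with Aziz et al.~\cite{aziz}, make this expectation precise. One of the most demanding is \emph{Fully Justified Representation (FJR)}, due to Peters et al.~\cite{pps}, who prove that it can be met in every election with additive utilities.

Whether it can be met efficiently depends on the utilities. For committee elections with approval preferences, Frank and Peters~\cite{frank} give a polynomial-time rule satisfying FJR; see also Teh~\cite{teh}. For additive utilities, Neoh and Teh~\cite{neoh} achieve FJR up to one alternative in polynomial time. On the negative side, Baharav et al.~\cite[Sec.~4]{brt} show that exact FJR is \textbf{NP}-hard to achieve, already for unit costs and utilities in $\{0,1,\dots,5\}$. Boehmer et al.~\cite[Thm.~4.6]{boehmer} subsequently proved hardness for the weaker axiom of extended justified representation. They state their result for utilities encoded in unary, whereas our subject is the fixed bound of $5$.

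The proof of Baharav et al.\ is a chain of three reductions. The first, which they take from the literature and describe as involved, leads from exact cover by $3$-sets to the $3$-regular subgraph problem in bipartite graphs. The second leads to a new problem, \textsc{PartialTripleCover}, and the third to FJR. Much of the work thus happens before any voter appears, which raises our question:
\begin{center}
\textbf{Question.} Can the hardness of FJR with utilities in $\{0,1,\dots,5\}$ be seen\\ directly from satisfiability?
\end{center}

\subsection{Contributions}

In Section~\ref{sec:hardness}, we answer this \textbf{Question} affirmatively. The construction consists of the three rows of Table~\ref{tab:utilities}, and the only outside result we use is that \textsc{3-Sat} is \textbf{NP}-hard. We also find that the problem stays hard when each voter has positive utility for only four alternatives. In Appendix~\ref{app:cost}, we adapt the construction to cost utilities.

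From Baharav et al.~\cite{brt} we keep the outer frame: There is one seat per voter, every voter has a \emph{selfish} alternative worth $5$, and a solution to the source problem lets a coalition reach utility $6$. What we add is that every alternative has an \emph{owner}, and that no voter can reach utility $5$ without an alternative of her own. By the pigeonhole principle, each voter then gets exactly one of her own alternatives, which lets her act as a variable or a gate. Two ingredients are familiar from game theory: agents who evaluate the gates of a formula, as in Gottlob et al.~\cite{ggs}, and a default solution that can be avoided only if a formula is satisfiable, as in Conitzer and Sandholm~\cite{cs}.

\section{Preliminaries}

Our notation is that of \cite{brt,pps}.

\subsection{Participatory Budgeting and Committee Elections}

An instance has a set $N$ of $n$ \emph{voters}, a set $C$ of \emph{alternatives} with positive integer costs $\cost(c)$, and a positive integer \emph{budget} $B$. Voter $i$ has a nonnegative integer utility $u_i(c)$ for each $c\in C$. Costs and utilities extend to sets of alternatives by summation. A \emph{voting rule} maps each instance to an outcome $W\subseteq C$ that is \emph{feasible}, meaning $\cost(W)\le B$.

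In a \emph{committee election}, all costs are $1$ and the budget is written $k$, so the feasible outcomes are the committees with at most $k$ members. Under \emph{cost utilities}, each voter $i$ approves some alternatives, and $u_i(c)$ equals $\cost(c)$ if she approves $c$ and $0$ otherwise.

\subsection{Fully Justified Representation}

We say that a nonempty coalition $S\subseteq N$ \emph{can demand} $T\subseteq C$ if $|S|/n\ge\cost(T)/B$. All our instances have $B=n$, so this condition reads $|S|\ge\cost(T)$.

\begin{definition}[FJR \cite{pps}]
An outcome $W$ satisfies \emph{FJR} if, whenever $S$ can demand $T$,
\[
\max_{i\in S}u_i(W)\ \ge\ \min_{i\in S}u_i(T).
\]
A voting rule satisfies FJR on a class of instances if all its outcomes on that class do.
\end{definition}

\section{FJR Hardness}\label{sec:hardness}

The first sentence of the following theorem is the result of Baharav et al.~\cite[Sec.~4]{brt}. The second is a by-product of our proof.

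\begin{theorem}\label{thm:main}
If some polynomial-time voting rule satisfies FJR on all committee elections with utilities in $\{0,1,\dots,5\}$, then $\mathbf{P}=\mathbf{NP}$. This remains true if we restrict to elections in which every voter has positive utility for exactly four alternatives.
\end{theorem}

We reduce from the following \textbf{NP}-complete problem~\cite{cook,gj}.

\begin{center}
\fbox{\parbox{0.93\linewidth}{\textsc{3-Sat}: Given a nonempty conjunction $\varphi$ of clauses, each a disjunction of three distinct literals, is there a truth assignment that satisfies $\varphi$?}}
\end{center}

Parenthesize $\varphi$ so that every $\wedge$ and $\vee$ has two arguments, and call each occurrence of a connective a \emph{gate}. The \emph{nodes} of $\varphi$ are its gates together with the two literals $x$ and $\neg x$ of each variable $x$. Every gate has two distinct nodes as its \emph{inputs}, and the outermost gate is the \emph{output} $o$. An assignment makes each node true or false, and it satisfies $\varphi$ exactly if it makes $o$ true.

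The idea is that a voter may trade her selfish alternative for a node, but must be compensated for the loss. The voter of a gate is compensated by the inputs of that gate, and the voter of a variable is compensated by the output. Hence nobody can trade unless the whole formula comes out true.

\begin{proof}[of Theorem~\ref{thm:main}]
Given $\varphi$, we create one voter for each variable and each gate, and set $k=n$. The alternatives are the nodes of $\varphi$ and one selfish alternative $d_i$ for each voter $i$. Table~\ref{tab:utilities} gives the utilities and assigns each alternative to exactly one owner.

\begin{table}[ht]
\centering
\caption{The Election for $\varphi$ (utilities in parentheses; all others are $0$)}
\label{tab:utilities}
\setlength{\tabcolsep}{12pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
\textbf{Voter $i$ of} & \textbf{Owns} & \textbf{Also values}\\
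\midrule
variable $x$       & $d_i$ (5),\quad $x$ (4),\quad $\neg x$ (4) & $o$ (2)\\
gate $g=a\vee b$   & $d_i$ (5),\quad $g$ (4)                    & $a$ (2),\quad $b$ (2)\\
gate $g=a\wedge b$ & $d_i$ (5),\quad $g$ (2)                    & $a$ (2),\quad $b$ (2)\\
\bottomrule
\end{tabular}
\end{table}

Let $W$ be any feasible committee satisfying FJR. We claim that \emph{$\varphi$ is satisfiable if and only if $W$ contains a node}. Since the election can be built in polynomial time, one call to the voting rule then decides \textsc{3-Sat}.

``$\Rightarrow$'': Fix a satisfying assignment. Let $T$ be the set of true nodes and $S$ the set of their owners. No voter owns two true nodes, so $|S|=|T|$ and $S$ can demand $T$. Every voter in $S$ gets at least $6$ from $T$: namely $4+2$ for a variable (as $o\in T$), at least $4+2$ for a true $\vee$-gate, and $2+2+2$ for a true $\wedge$-gate. By FJR, some voter gets at least $6$ from $W$. Selfish alternatives give her at most $5$, so $W$ contains a node.

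``$\Leftarrow$'': Each voter $i$ can demand $\{d_i\}$ on her own, so $u_i(W)\ge5$. The alternatives she does not own are worth at most $4$ to her in total, so she owns a member of $W$. Since $|W|\le n$, \emph{every voter owns exactly one member of $W$}. The owner of a node in $W$ must therefore reach utility $5$ from that node and the last column of Table~\ref{tab:utilities} alone. This means:
\begin{enumerate}
\item[(a)] if $W$ contains a literal, it contains $o$;
\item[(b)] if $W$ contains an $\vee$-gate, it contains at least one of its inputs;
\item[(c)] if $W$ contains an $\wedge$-gate, it contains both of its inputs.
\end{enumerate}

As $x$ and $\neg x$ have the same owner, they are never both in $W$, so some assignment makes all literals in $W$ true. By (b), (c), and induction from the literals upward, it makes all nodes in $W$ true. Now suppose that $W$ contains a node. Passing repeatedly to an input in $W$, which (b) and (c) allow, we arrive at a literal in $W$. By (a), $o\in W$. Thus $o$ is true, and $\varphi$ is satisfiable. \qed
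\end{proof}

The same argument, with a block of five voters in place of each voter, recovers the second strong hardness result of Baharav et al.~\cite[Sec.~4]{brt}. We give the details in Appendix~\ref{app:cost}.

\begin{theorem}\label{thm:cost}
If some polynomial-time voting rule satisfies FJR on all instances with cost utilities and costs in $\{1,\dots,5\}$, then $\mathbf{P}=\mathbf{NP}$.
\end{theorem}

\section{Discussion}

Our proof uses very little of FJR. The demands of single voters force every committee other than the selfish one to spell out a satisfying assignment, and one further demand excludes the selfish committee when such an assignment exists.

The reduction of Baharav et al.\ uses the utilities $\{0,2,5\}$ and puts no bound on the number of alternatives a voter values. Ours bounds this number by four and uses the additional value $4$. Neither lowers the largest utility below $5$. Since utilities in $\{0,1\}$ are tractable~\cite{frank}, it is natural to ask what happens when the largest utility is $2$, $3$, or $4$.

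\appendix

\section{Proof of Theorem~\ref{thm:cost}}\label{app:cost}

Under cost utilities, a node is worth the same to everyone who values it. We accommodate this by inserting \emph{relays}, which are gates with a single input whose truth value they copy. To balance the budget, we use blocks of five voters, some of whom only serve as padding. This device is taken from the cost-utility reduction of Baharav et al.~\cite{brt}.

\begin{proof}
Start from the nodes of $\varphi$. Insert a relay directly after every $\vee$-gate, so that the relay replaces that gate as an input of the next gate or as the output. Then append one more relay to the output; from now on, $o$ denotes this last relay. The $\vee$-gates and $o$ cost $4$, and all other nodes cost $2$.

We create one \emph{block} $v$ for each variable and each gate, including the relays. For a variable $x$, let $O_v=\{x,\neg x\}$ and $I_v=\{o\}$. For a gate $g$, let $O_v=\{g\}$ and let $I_v$ be its set of inputs. Writing $w_v$ for the cost of a node in $O_v$, we have:
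\begin{center}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{lccccc}
\toprule
\textbf{Block $v$ of} & variable & $\vee$-gate & $\wedge$-gate & relay other than $o$ & $o$\\
\midrule
$w_v$ & $2$ & $4$ & $2$ & $2$ & $4$\\
costs of the nodes in $I_v$ & $4$ & $2,2$ & $2,2$ & $4$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
Block $v$ owns the nodes in $O_v$, an alternative $d_v$ of cost $5$, and an alternative $e_v$ of cost $5-w_v$. It consists of $w_v$ \emph{main} voters, who approve $O_v\cup I_v\cup\{d_v\}$, and $5-w_v$ \emph{padding} voters, who approve $\{d_v,e_v\}$. We set $B=n$, which is five times the number of blocks. Let $W$ be a feasible outcome satisfying FJR. Again, it suffices to show that $\varphi$ is satisfiable if and only if $W$ contains a node.

``$\Rightarrow$'': Let $T$ be the set of true nodes under a satisfying assignment, and let $S$ consist of the main voters of the blocks that own them. Then $|S|=\cost(T)$, and by the table every voter in $S$ gets at least $6$ from $T$. So some main voter gets at least $6$ from $W$, which is possible only if $W$ contains a node.

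``$\Leftarrow$'': Consider a block $v$ with $d_v\notin W$. Its padding voters can demand $\{e_v\}$, so $e_v\in W$. Its five voters can demand $\{d_v\}$, so one of them gets at least $5$ from $W$. The padding voters get at most $3$, so this is a main voter. Since $\cost(I_v)\le4$, it follows that $W$ contains a node in $O_v$.

Thus every block, whether or not $d_v\in W$, owns members of $W$ of total cost at least $5$. By feasibility, this total is exactly $5$ for every block. Hence a block $v$ that owns a node in $W$ owns no member of $W$ besides that node and $e_v$, and its main voters reach utility $5$ from that node and $I_v\cap W$ alone. By the table, statements (a)--(c) from the proof of Theorem~\ref{thm:main} hold, and every relay in $W$ has its input in $W$.

Since $x$ and $\neg x$ are never both in $W$, some assignment makes all literals in $W$ true, and by induction it makes all nodes in $W$ true. If $W$ contains a node, then following inputs leads to a literal in $W$, so $o\in W$ by (a). Thus $o$ is true, and $\varphi$ is satisfiable. \qed
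\end{proof}

\end{document}
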